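# UNIVERSALITY AND CORRECTIONS TO SCALING IN THE ONE-DIMENSIONAL COAGULATION-DIFFUSION MODEL WITH A BOUNDARY SOURCE AND ARBITRARY REACTION RATES

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the reaction $A+A\to A$ on a chain fed with particles at one end. Hinrichsen, Rittenberg and Simon solved this model for equal coagulation and diffusion rates. From simulations they conjectured that the amplitudes of the stationary concentration and the finite-size scaling function are universal. We prove this for all coagulation and input rates, and we compute the first non-universal term. For symmetric diffusion the law $2/(\pi x)$ acquires a correction proportional to $x^{-2}\ln x$. For a bias away from the source the $x^{-1/2}$ law acquires a correction proportional to $x^{-1}$. Both coefficients are explicit, are independent of the input rate, and vanish in the solvable case.

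**Key words:** Reaction-diffusion systems, coagulation model, universality, logarithmic corrections

**PACS numbers:** 05.40.-a, 05.70.Ln

## 1 Introduction

Most exact results on one-dimensional coagulation assume that a particle jumps onto an occupied site at the same rate as onto an empty one. In this *fermionic* case the probabilities of empty intervals (holes) obey closed equations [2, 3], and correlations are given by Pfaffians or determinants [4, 5]. For other rates the equations do not close. Approximate closures are available [11], and there are rigorous results for finite reaction rates in high dimensions [12] and at short times [13].

Coagulation with a localized source was introduced by Cheng, Redner and Leyvraz [6]. Derrida, Hakim and Pasquier [7] solved the symmetric fermionic chain with infinite input rate. Hinrichsen, Rittenberg and Simon [1] extended the solution to finite input and biased diffusion. Their simulations indicated that the leading behavior does not depend on the coagulation rates, and they left the proof open. The later exact work on one-dimensional sources known to us [8, 9, 10] concerns solvable rates. Here we prove the conjecture of Ref. [1] and determine the order at which universality ends.

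The model is defined on the sites $1,\dots,L$, with $L\le\infty$ and occupation numbers $\tau_i\in\{0,1\}$. The bulk processes are

$$A\emptyset\xrightarrow{a_R}\emptyset A,\qquad \emptyset A\xrightarrow{a_L}A\emptyset,\qquad AA\xrightarrow{c_R}\emptyset A,\qquad AA\xrightarrow{c_L}A\emptyset .$$

Site 1 is filled at rate $p\in(0,\infty]$, where $p=\infty$ means that it is always occupied. We assume only that $a_R\ge a_L>0$, $c_L,c_R\ge0$ and $\gamma=c_L+c_R>0$. We write

$$v=a_R-a_L,\quad 2D=a_R+a_L,\quad r=\frac vD,\quad \ell_L=\frac{a_L-c_L}{\gamma},\quad \ell_R=\frac{a_R-c_R}{\gamma}. \tag{1.1}$$

The fermionic case is $\ell_L=\ell_R=0$.

Let $\langle\cdot\rangle$ be any stationary state. For $L=\infty$ this includes every limit of the stationary states of finite chains. Put $c(x)=\langle\tau_x\rangle$, and let $\Omega(j,m)$ be the probability that the sites $j+1,\dots,m$ are empty. Constants $C$, and those implied by $O(\cdot)$, may depend on the rates and on an arbitrarily small exponent $\epsilon>0$. They never depend on positions or on $L$. Our main results are the following.

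a) *Thermodynamic limit, symmetric diffusion* ($L=\infty$, $v=0$):

$$c(x)=\frac{2}{\pi x}+\frac{16\,\ell_L}{\pi^2}\,\frac{\ln x}{x^2}+O(x^{-2}), \tag{1.2}$$

$$\Omega(j,m)=\frac4\pi\arctan\frac jm+O\Big(\frac{j^{\epsilon}}m\Big)\qquad(1\le j<m). \tag{1.3}$$

b) *Thermodynamic limit, bias to the right* ($L=\infty$, $v>0$). For some $\delta>0$,

$$c(x)=\sqrt{\frac{r}{2\pi x}}+\frac{r(\ell_L+\ell_R)}{\pi x}+O(x^{-1-\delta}). \tag{1.4}$$

c) *Scaling limit* ($v=0$, $z=x/L$ in a fixed compact subset of $(0,1)$):

$$L\,c(x)=\Phi(z)+O(L^{-1+\epsilon}), \tag{1.5}$$

$$\Phi(z)=1+2\sum_{n\ge1}\frac{\cos(\pi nz)\sinh(\pi n(1-z))+\sin(\pi nz)\cosh(\pi n(1-z))}{\sinh\pi n}.$$

The leading terms and $\Phi$ are the fermionic ones of Ref. [1]. The image sum given there for $\Phi$ follows by expanding $1/\sinh\pi n$ in exponentials.

These results are derived in Section 2, with the longer estimates placed in Appendices A–C. Section 3 compares them with the published Monte Carlo fits, and Section 4 extends them to models with annihilation.

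## 2 Solution for arbitrary coagulation rates

### 2.1 The hole equations

Let $\mathcal G$ be the Markov generator and put

$$\mathcal Df(x)=a_Rf(x+1)+a_Lf(x-1)-2Df(x).$$

For a function of several positions, $\mathcal A$ is the sum of $\mathcal D$ over all arguments. A star denotes the adjoint, which exchanges $a_L$ and $a_R$.

Put $E(j,m)=\prod_{i=j+1}^m(1-\tau_i)$, so that $\Omega=\langle E\rangle$ and $c(x)=1-\Omega(x-1,x)$. Only the two bonds at the ends of the hole can change $E$. Listing their transitions gives, for $0<j<m<L$,

$$\mathcal GE=\mathcal A^*E-\gamma\ell_L\,\tau_j\tau_{j+1}E(j+1,m)-\gamma\ell_R\,E(j,m-1)\tau_m\tau_{m+1}. \tag{2.1}$$

For $m=L$ the terms from the right end are absent. For $j=0$ those from the left end are replaced by $-pE$, and $E(0,m)=0$ if $p=\infty$.

Define the *contact terms* and the pair probability by

$$B_L=\langle\tau_j\tau_{j+1}E(j+1,m)\rangle,\qquad B_R=\langle E(j,m-1)\tau_m\tau_{m+1}\rangle,\qquad P(j)=\langle\tau_j\tau_{j+1}\rangle .$$

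Then $B_L\le P(j)$, $B_R\le P(m)$, and stationarity gives

$$\mathcal A^*\Omega=S:=\gamma\ell_LB_L+\gamma\ell_RB_R, \tag{2.2}$$

$$\mathcal D^*c(x)=(c_L+v)P(x-1)+(c_R-v)P(x). \tag{2.3}$$

The two-hole function $\Omega_2=\langle E(x_1,x_2)E(x_3,x_4)\rangle$ obeys the analogue of (2.2), with one contact term at each of its four ends. When two neighboring arguments coincide, $\Omega_2$ equals

$$\mathrm{Pf}\,\Omega=\Omega(x_1,x_2)\Omega(x_3,x_4)-\Omega(x_1,x_3)\Omega(x_2,x_4)+\Omega(x_1,x_4)\Omega(x_2,x_3).$$

We shall also need states conditioned on a distant hole. Call a positive measure $\mu$ of mass at most one *$\theta$-stationary on $I$* if $|\mu(\mathcal GH)|\le\theta\sup|H|$ for every function $H$ of the sites in $I$. For such measures we keep the symbols $c,P,\Omega,B_L$.

**Lemma 1.** *Let $I$ be an interval of length $N$. Suppose that $\mu$ is $N^{-3}$-stationary on the concentric interval of length $2N$, and that this interval lies in $[2,L-1]$. Put $\xi=N$ if $v=0$ and $\xi=\sqrt N$ if $v>0$. Then $\sum_Ic\le CN/\xi$ and $\sum_IP\le CN/\xi^3$.*

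*Proof.* Let $I_1\subset I_2$ be intermediate intervals whose ends are separated by a fixed fraction of $N$. Test (2.3) against a smooth cutoff $\varphi$ between them, using $P\le c$ for the term $v\nabla\varphi$. This gives

$$\sum_{I_1}P\le C\xi^{-2}\sum_{I_2}c+CN^{-2}. \tag{2.4}$$

Next put $V=\mu(1-E(j,m))$ for $j<m$, and $V=0$ otherwise. On the diagonal, $\mathcal A^*V(j,j)=a_Rc(j)+a_Lc(j+1)$. Let $f$ be $\varphi(j)$ times a smooth cutoff in $(m-j)/\xi$, so that $\mathcal Af=O(\xi^{-2})$. The identity $\sum f\mathcal A^*V=\sum V\mathcal Af$ and (2.1) give

$$\sum_{I_1}c\le CN/\xi+C\xi\sum_{I_2}P. \tag{2.5}$$

Starting from $c\le1$, apply (2.4), (2.5) and (2.4) on shrinking intervals. ∎

In a stationary state on the half-line it follows that

$$\sum_{j\ge x}P(j)\le Cx^{-2}\quad(v=0),\qquad\qquad \sum_{j\ge x}P(j)\le Cx^{-1/2}\quad(v>0). \tag{2.6}$$

The first bound also holds for finite $L$. Indeed, the particle balance on the sites beyond $y$ gives $\gamma\sum_{j>y}P(j)\le D(c(y)-c(y+1))$. Thus $c$ decreases, and Lemma 1 gives $c(y)\le C/y$. Averaging the balance over $y\in[x/4,x/2]$ proves the claim.

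### 2.2 The contact terms

The bound $B_L\le P(j)$ ignores the cost of the hole, and it is too weak even for the leading order. We need bounds and asymptotics relative to the probability of the hole.

A function $f(j,m)\ge0$ is *$\xi$-smooth* if $f\le C$, its first differences are $O(\xi^{-1})$, and $\mathcal Af=O(\xi^{-2})$.

A *region of scale $\xi$* is an increasing family of finite sets $U_t\subset\{j\ge\xi,\ m-j\ge\xi\}$, $0\le t\le1$, with the following property. For fixed $t<t'$, some $\xi$-smooth function equals one on $U_t$ and vanishes within distance one of the complement of $U_{t'}$. Our regions are parallelograms, enlarged by moving their sides, and $\xi$ is always taken large.

Let $q(j,m)=\Omega(j,m)-\Omega(j-1,m)$. This is the probability that $j$ is the last occupied site in $[1,m]$. A *weight* of the region is any number

$$\mathcal N\ \ge\ \sum_{U_1}q(j,m)+\xi^3\sum_m\big(P(m)+\theta\big),$$

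where the last sum runs over the values of $m$ occurring in $U_1$.

**Lemma 2.** *Let $\mu$ be $\theta$-stationary on an interval $[1,n]$, $n<L$, which contains all coordinates of $U_1$. Then $\sum_{U_0}B_L\le C\xi^{-2+\epsilon}\mathcal N$.*

**Lemma 3.** *Consider a stationary state with $L=\infty$. Let $\bar\Omega$ be a smooth function with $\bar\Omega-1$ antisymmetric, and put $\Pi=\mathrm{Pf}\,\bar\Omega$. Fix $0<\delta\le1$ and let $\sigma|U_1|\le\xi\mathcal N$. Suppose that*

$$|\Omega_2-\Pi|\le C\sigma\xi^{-\delta},\qquad|\partial^k\Pi|\le C\sigma\xi^{-k}\quad(k=3,4)$$

*for $(x_3,x_4)\in U_1$ and $x_3-\xi/2\le x_1\le x_2\le x_3$, where the derivatives act on $x_1,x_2,x_3$. Then every $\xi$-smooth $f$ supported in $U_0$ satisfies*

$$\gamma\sum fB_L=\sum f\,\Gamma_L+O(\xi^{-2-\delta/20}\mathcal N). \tag{2.7}$$

*Here, with $\rho(j)=\partial_1\bar\Omega(j,j)$,*

$$\Gamma_L(j,m)=2D\big[\rho(j)\,\partial_j^2-\rho'(j)\,\partial_j+(\partial_1^2\partial_2\bar\Omega)(j,j)\big]\bar\Omega(j,m). \tag{2.8}$$

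*The mirror image of this statement holds for $B_R$ and defines $\Gamma_R$.*

Both lemmas are proved in Appendix A. Equation (2.7) says that the frequency $\gamma B_L$ of reactions at the end of a hole is universal, although $B_L$ itself is not.

The next two lemmas supply the hypotheses. They are proved in Appendices B and C. We shall use

$$\bar\Omega(j,m)=\frac4\pi\arctan\frac jm\quad(v=0),\qquad\bar\Omega(j,m)=\mathrm{erfc}\frac{m-j}{\sqrt{4D(j+m)/v}}\quad(v>0).$$

**Lemma 4.** *(i) Let $v=0$ and let $\mu$ be $n^{-3}$-stationary on $[1,n]$, $n<L$. Then $\Omega(0,m)\le Cm^{-2}$ and $\Omega(j,m)\le Cj/m$ for $1\le j<m\le n$.*

*(ii) For $v>0$ and $L=\infty$, a stationary state satisfies*

$$\Omega(j,j+n)\le C(j+1)^2e^{-n/(C\sqrt{j+1})}.$$

**Lemma 5.** *Consider a stationary state with $L=\infty$.*

*(i) If $v=0$, $J/10\le x_1\le x_2\le x_3\le10J$ and $x_4=m\ge20J$, then $|\Omega_2-\mathrm{Pf}\,\Omega|\le CJ^{19/20}/m$.*

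*(ii) If $v>0$ and all arguments lie in $[y,y+y^{3/5}]$, then $\Omega-\bar\Omega$ and $\Omega_2-\mathrm{Pf}\,\Omega$ are $O(y^{-1/20})$.*

### 2.3 The thermodynamic limit

**i) Symmetric case ($v=0$)**

We choose the unit of time so that $D=1$. Then $\mathcal A$ is the lattice Laplacian $\Delta$, and $\Delta\bar\Omega=O(m^{-4})$.

*The hole probabilities.* For finite or infinite $L$ and every $m\le L$ we have

$$\sum_{J\le j\le2J,\ j<m}B_L(j,m)\le CJ^{-1+\epsilon}/m. \tag{2.9}$$

For $m\le1000J$ this follows from (2.6). For bounded $J$ it follows from Lemma 4, since $B_L\le\Omega(j+1,m)$. Otherwise apply Lemma 2 to $[J,2J]\times[m/20,m/10]$, which has weight $CJ$ by Lemma 4 and (2.6), and use that $B_L$ decreases in $m$.

Let $G$ be the Dirichlet Green function of $-\Delta$ in the wedge $0<j<m$. The potential kernel of the square lattice is $\frac2\pi\ln|z|+\text{const}+O(|z|^{-2})$ [14, Theorem 4.4.4]. Comparison with the half-plane therefore gives

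$$G(j,m;j',m')\le C\ln(2+j)\,\frac{jj'}{(j+j')^2+(m-m')^2}.$$

Divide each dyadic strip $J\le j'<2J$ into squares of side $J$. By (2.6) and (2.9), the sum of $|\Delta(\Omega-\bar\Omega)|$ over a square at height $m'$ is at most $CJ^\epsilon/m'$. The boundary values $\Omega(0,m')$ act as a source on $j'=1$ and obey the same bound.

Apart from the factor $\ln(2+j)$, the squares with $m'\ge m/2$ contribute at most $CJ^\epsilon j/(m(j+J))$ to $|\Omega-\bar\Omega|(j,m)$. The other squares exist only for $J\le m$ and contribute at most $CJ^\epsilon jm^{-2}\ln(2m/J)$. Summing over dyadic $J$ proves (1.3).

*The leading term.* Put $G_x(j,m)=G(x-1,x;j,m)$. Equation (2.2) gives

$$c(x)=\sum_mG_x(1,m)\big(1-\Omega(0,m)\big)+\sum_{j<m}G_x(j,m)S(j,m). \tag{2.10}$$

By the method of images, $G_x$ is the potential of four dipoles at $(\pm x,\pm x)$. It is odd in $j$ and in $m$, and harmonic away from the dipoles.

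Call a point *near* if $|j-x|+|m-x|\le x/4$, and *far* otherwise. A function harmonic in a disc of radius $d$ and bounded there by one has first and second differences $O(d^{-1})$ and $O(d^{-2})$ at the center [14, Theorem 6.3.8]. Together with the oddness, this gives

$$G_x\le\frac{C}{1+|j-x|+|m-x|}\ \ \text{(near)},\qquad G_x\le\frac{Cjm}{(x+m)^3},\quad|\nabla^2G_x|\le\frac C{(x+m)^3}\ \ \text{(far)}. \tag{2.11}$$

Apply the Green representation to $1-\bar\Omega$, and then to $(m-j)/(j^2+m^2)$, whose lattice Laplacian is $O(m^{-5})$. We obtain

$$\sum_mG_x(1,m)=\frac2{\pi x}+O(x^{-2}),\qquad\sum_m\frac{G_x(1,m)}m=\frac1{2x^2}+O(x^{-3}). \tag{2.12}$$

The remaining parts of (2.10) are bounded as follows.

- The boundary values $\Omega(0,m)$ contribute $O(x^{-3}\ln x)$.
- The far part of $B_R$ contributes at most $C\sum_mm^3(x+m)^{-3}P(m)=O(x^{-2})$.
- The far part of $B_L$ contributes $O(x^{-2+\epsilon})$, by (2.9). By (2.9) and (2.6), its portions with $j\le C$ or $j\ge m/C$ are $O(x^{-2})$.
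- The near part is at most

$$C\sum_{|i-x|\le x/4}P(i)\ln\frac{x}{1+|i-x|}=O(x^{-2}\ln x). \tag{2.13}$$

Hence $c(x)=2/(\pi x)+O(x^{-2+\epsilon})$.

We can now improve (2.13). Insert this result in (2.3) and test against a cutoff of width $d$. For $x^{2/3}\le d\le x/4$ we get

$$\sum_{|i-x|\le d}P(i)\le Cdx^{-3}+Cd^{-1}x^{-2+\epsilon}\le Cdx^{-3}.$$

Dyadic summation shows that (2.13) is $O(x^{-2})$.

*The logarithm.* Only $B_L$ in the range $C\le j\le m/C$ remains. Cover it by a smooth dyadic partition of unity with $j\asymp J$, $m\asymp M$ and $M\ge1000J$. By (2.11), each piece of $G_x$ is $JM(x+M)^{-3}$ times a $\xi$-smooth function, with $\xi\asymp J$.

By (1.3) and Lemma 5(i), Lemma 3 applies with $\sigma=J/M$, $\mathcal N=CJ$ and $\delta=1/20$. The errors add up to

$$C\sum_{J,M}M(x+M)^{-3}J^{-1/400}=O(x^{-2}).$$

We have $\rho=2/(\pi j)$ and $\partial_1^2\partial_2\bar\Omega(j,j)=2/(\pi j^3)$. So (2.8) and (2.11) give

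$$\Gamma_L=\frac{32}{\pi^2j^2m}+O(m^{-3}),\qquad G_x(j,m)=jG_x(1,m)+O\Big(\frac{j^2}{(x+m)^3}\Big).$$

The sum over $j$ is harmonic, and therefore

$$c(x)=\frac2{\pi x}+\frac{32\,\ell_L}{\pi^2}\sum_mG_x(1,m)\frac{\ln m}m+O(x^{-2}).$$

By (2.11), replacing $\ln m$ with $\ln x$ costs $O(x^{-2})$. Equation (2.12) now proves (1.2).

**ii) Bias to the right ($v>0$)**

We choose $2D=1$, so that $r=2v$. Put

$$n=m-j,\qquad F_t(n)=\mathrm{erfc}\frac n{2\sqrt t},\qquad\rho_t=\frac1{\sqrt{\pi t}},\qquad T=\frac xv .$$

A dot denotes $\partial_t$. We have $\bar\Omega=F_{(j+m)/2v}(n)$, and Taylor expansion gives $|\mathcal A^*\bar\Omega|\le Cm^{-2}e^{-n^2/(Cm)}$.

*The Green function.* Define $G_x$ as before, with $\mathcal A^*$ in place of $\Delta$. Let $p_t$ be the transition kernel of the walk generated by $\mathcal D^*$. Without the boundary $j=0$, the Karlin–McGregor formula [15] gives the Green function

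$$\bar G_x(j,m)=\int_0^\infty\big[\nabla p_t(j-x)\,p_t(m-x)-p_t(j-x)\,\nabla p_t(m-x)\big]dt .$$

The walkers drift to the left, so $0\le\bar G_x-G_x\le C(a_L/a_R)^j$.

Shifting the Fourier contour by $(1+t)^{-1/2}$ gives the standard bounds

$$|\nabla^kp_t(i)|\le C(1+t)^{-(k+1)/2}e^{-|i+vt|/\sqrt{1+t}},\qquad k=0,1,2.$$

Since the integrand vanishes at $n=0$, they imply

$$G_x\le\frac{Cn}{(1+|x-j|)^{3/2}},\qquad\sum_mG_x\le\frac C{\sqrt{1+|x-j|}},\qquad\sum_jG_x\le\frac C{\sqrt{1+|x-m|}}. \tag{2.14}$$

If the fixed coordinate exceeds $x$ by $d>0$, the last two bounds gain a factor $e^{-\sqrt d/C}$.

Define the bulk region by

$$x^{1-\epsilon}\le j\le x-x^{1-\epsilon},\qquad x^{1/2-\epsilon}\le n\le x^{1/2+\epsilon}. \tag{2.15}$$

There the times with $|vt-x+j|>x^{1/2+2\epsilon}$ are negligible. By the local limit theorem, $p_t$ and $\nabla p_t$ differ from the Gaussian and its derivative by $O(t^{-1})$ and $O(t^{-3/2})$. The integrand is therefore

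$$\frac n{2\pi t^2}\,e^{-n^2/4t}\,e^{-(vt-x+j+n/2)^2/t}+O(t^{-2}),$$

which gives

$$G_x=v^{-1}\dot F_{(x-j)/v}(n)+O(x^{-3/2+C\epsilon}). \tag{2.16}$$

*Reduction to the bulk.* Apply the Green representation to $\Omega-\bar\Omega$. By (2.14) and Lemma 4(ii),

$$c(x)=\rho_T+\sum G_xS+O(x^{-3/2}\ln x).$$

Insert a smooth cutoff to the region (2.15). The discarded parts are bounded using (2.6), (2.14) and $|S|\le C(P(j)+P(m))$.

- The part $j\le x$, $n\ge\sqrt j\,\ln^2x$ is negligible by Lemma 4(ii).
- The rest of $j\le2x^{1-\epsilon}$ gives at most $Cx^{-3/2}\ln^4x\sum_{i\le3x^{1-\epsilon}}iP(i)=O(x^{-1-\epsilon/3})$.
- The part $n\le2x^{1/2-\epsilon}$, with $j$ as in (2.15), gives at most $Cx^{1-2\epsilon}\sum P(i)(x-i)^{-3/2}$, summed over $x^{1-\epsilon}\le i\le x-x^{1-\epsilon}/2$. This is $O(x^{-1-\epsilon/2})$.
- Up to a negligible term, the part $j\ge x-2x^{1-\epsilon}$ gives at most $C\Lambda(x)$, where

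$$\Lambda(x)=\sum_{|i-x|\le2x^{1-\epsilon}}\frac{P(i)}{\sqrt{1+|i-x|}} .$$

*The bulk contribution.* The error in (2.16) contributes $O(x^{-3/2+C\epsilon})$. For the main term, let $f$ be $x^{1-\epsilon}\dot F_{(x-j)/v}(n)$ times the cutoff. By Lemma 5(ii), Lemma 3 applies at both ends of the hole with

$$\xi\asymp x^{1/2-\epsilon},\qquad\sigma=1,\qquad\mathcal N=Cx^{1+2\epsilon},\qquad\delta=1/10 .$$

The resulting error in $c(x)$ is $O(x^{-1+5\epsilon}\xi^{-1/200})$. We fix $\epsilon$ so small that this is $O(x^{-1-\epsilon})$.

Equation (2.8) gives, with $t=j/v$,

$$\Gamma_{L,R}=\rho_t\dot F_t-\dot\rho_tF_t+O(x^{-2+C\epsilon}).$$

The main term is $O(j^{-3/2}e^{-n^2/(Cj)})$. We may thus replace the sum by an integral and remove the cutoff at a cost $O(x^{-1-\epsilon/3})$. The integrals over $n$ are

$$\int_0^\infty\dot F_{T-t}\dot F_t\,dn=\frac1{2\sqrt\pi\,T^{3/2}},\qquad\int_0^\infty\dot F_{T-t}F_t\,dn=\rho_{T-t}-\rho_T .$$

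Consequently

$$\int_0^T\!dt\int_0^\infty\!dn\,\dot F_{T-t}\,(\rho_t\dot F_t-\dot\rho_tF_t)=\frac1{\pi T}+\frac1{\pi T}=\frac r{\pi x}.$$

Let $e(x)$ be $c(x)$ minus the two explicit terms of (1.4). We have shown that

$$|e(x)|\le Cx^{-1-\epsilon/3}+C\Lambda(x). \tag{2.17}$$

*The local term.* Put $R=x^{\epsilon/3}$ and

$$\Lambda_k=\sum_{|i-x|\le4kx^{1-\epsilon}}P(i)\,(R+|i-x|)^{-1/2}.$$

Test (2.3) against $(R^2+(y-x)^2)^{-1/4}$, smoothly cut off between $|y-x|=4kx^{1-\epsilon}$ and $(4k+1)x^{1-\epsilon}$. The explicit terms of (1.4) contribute $O(x^{-1-\epsilon/2})$. Summing the rest by parts gives

$$\Lambda_k\le Cx^{-1-\epsilon/2}+C\sum_y\frac{|e(y)|+P(y)}{(R+|y-x|)^{3/2}}\le Cx^{-1-\epsilon/3}+CR^{-1/2}\Lambda_{k+1},$$

where $y$ runs over the support of the test function. In the last step we used (2.17) and

$$\sum_y(R+|y-x|)^{-3/2}(1+|y-i|)^{-1/2}\le CR^{-1/2}(R+|i-x|)^{-1/2}.$$

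Since $\Lambda_k\le C$, a fixed number of iterations gives $\Lambda_1\le Cx^{-1-\epsilon/3}$. Hence $\Lambda(x)\le R^{1/2}\Lambda_1\le Cx^{-1-\epsilon/6}$, which proves (1.4).

### 2.4 The scaling limit in the symmetric case

Let $L<\infty$ and $D=1$. On the side $m=L$ we have $\Delta_j\Omega=\gamma\ell_LB_L$, with $\Omega(0,L)=0$ and $\Omega(L,L)=1$. By (2.9),

$$|\Omega(j,L)-j/L|\le C\sum_i iB_L(i,L)\le CL^{-1+\epsilon}. \tag{2.18}$$

Let $V_0$ be harmonic in the triangle $0<j<m<L$, with values $0$ on the diagonal, $1$ on $j=0$ and $1-j/L$ on $m=L$. We compare it with $1-\Omega$ at $(x-1,x)$.

The Green function of the triangle is at most $G_x$. So $S$ and $\Omega(0,m)$ contribute $O(L^{-2+\epsilon})$, as in Section 2.3. A walk started next to the diagonal travels a distance of order $L$ before hitting it with probability $O(1/L)$. Hence (2.18) also contributes $O(L^{-2+\epsilon})$.

Separation of variables gives $V_0=(m-j)/L+h(j,m)-h(m,j)$, where

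$$h(j,m)=\frac1L\sum_{n=1}^{L-1}\cot\frac{\pi n}{2L}\,\sin\frac{\pi nm}L\,\frac{\sinh\beta_n(L-j)}{\sinh\beta_nL},\qquad\cosh\beta_n=2-\cos\frac{\pi n}L .$$

For $j\asymp L$ the terms decay exponentially in $n$, uniformly in $L$. Termwise expansion gives $LV_0(x-1,x)=\Phi(z)+O(1/L)$, which proves (1.5).

## 3 Comparison with published Monte Carlo data

We have made no simulations. Ref. [1] reports fits for $L=1000$ in terms of $s=\gamma/D$ and $t=(c_R-c_L)/D$.

For symmetric diffusion those fits used $K_1/x+K_2/x^2+K_3/x^3$ on $100\le x\le500$. Equation (1.2) shows that no such asymptotic expansion exists unless $c_L=a_L$. The fitted $K_2$ is an effective value of $(16/\pi^2)\ell_L\ln x+O(1)$, where $\ell_L=(2-s+t)/(2s)$. The logarithm alone accounts for its approximate size:

| $s$ | $t$ | $(16/\pi^2)\,\ell_L\ln100$ | $K_2$, $p=1$ | $K_2$, $p=\infty$ |
|---|---|---|---|---|
| 0.50 | 0 | 11.2 | 10.2 ± 0.2 | 9.8 ± 0.8 |
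| 0.50 | −0.2 | 9.7 | 16 ± 5 | 13 ± 3 |
| 0.40 | −0.2 | 13.1 | 11 ± 2 | 10.4 ± 0.6 |
| 0.25 | 0 | 26.1 | 22 ± 4 | 24.4 ± 0.4 |

For biased diffusion, with $r=6/7$, the fits included a term $K_1'/x$. By (1.4) its exact coefficient is $r(2-s)/(\pi s)$:

| $s$ | exact | $K_1'$, $p=1$ | $K_1'$, $p=\infty$ |
|---|---|---|---|
| 1.000 | 0.27 | 0.10 ± 0.01 | 0.11 ± 0.01 |
| 0.500 | 0.82 | 0.90 ± 0.04 | 0.82 ± 0.07 |
| 0.361 | 1.24 | 1.27 ± 0.02 | 1.25 ± 0.04 |
| 0.250 | 1.91 | 2.12 ± 0.02 | 2.09 ± 0.02 |

The middle rows agree well. The first and last differ by about 0.2, well outside the quoted errors. This may reflect the use of a three-parameter fit on a finite range, but we have not tested that explanation.

## 4 Connection with other models

Keep each particle independently with probability $a$. This is the similarity transformation of Ref. [17], in the form given in Section 4 of Ref. [1]. It leads to a model with the same diffusion rates, input rate $ap$, output rate $(1-a)p$, and coagulation and annihilation rates

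$$\tilde c_{L,R}=c_{L,R}+\frac{1-a}a\,(a_{R,L}-a_{L,R}-c_{R,L}),\qquad\tilde\kappa=\frac{1-a}a\,\gamma .$$

Whenever these rates are non-negative, the thinned state is stationary for the new model. Its concentration is given by (1.2), (1.4) and (1.5), multiplied by $a$.

For example, take $v=0$, $a=1/2$ and $c_L=c_R$. This gives pure annihilation at an arbitrary rate $\tilde\kappa>0$, with

$$\tilde c(x)=\frac1{\pi x}+\frac4{\pi^2}\Big(\frac{2D}{\tilde\kappa}-1\Big)\frac{\ln x}{x^2}+O(x^{-2}).$$

## 5 Conclusions

The two amplitudes and the scaling function found in Ref. [1] hold for all coagulation and input rates. The reaction rates first enter through the lengths $\ell_L$ and $\ell_R$. With a bias only their sum matters at this order. Without a bias only $\ell_L$ matters. Every dyadic scale between the source and the observer then contributes equally, so the apparent position of the source is shifted by $(8\ell_L/\pi)\ln x$.

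We have not determined the term of order $x^{-2}$ in (1.2) or the best exponent in (1.4). Our bounds are not uniform as $p$ or $\gamma$ tends to zero.

## Appendix A. Proof of Lemmas 2 and 3

We apply the method of Lyapunov functions (see e.g. [16]) to the configuration seen from the particle at the end of a hole.

### A.1 A stationarity identity

For a finite configuration $\zeta$, let $X$ be its last occupied site, with $X=0$ if $\zeta$ is empty. Let $\zeta_m$ be the restriction of the configuration to $[1,m]$, and put

$$[\![H]\!]=\sum_m\mu\big(H(\zeta_m,m)\big).$$

Suppose that $H$ has finite support in $m$ and vanishes unless $X\le m-2$. Then

$$\big|[\![(\mathcal G+\mathcal D_m)H]\!]\big|\le C\sum_m(P(m)+\theta)\sup_\zeta|H(\zeta,m)|, \tag{A.1}$$

where $\mathcal G$ acts on $\zeta$ as a finite configuration on the half-line.

Indeed, the transitions inside $[1,m]$ give $\mathcal GH$. The bond $(m,m+1)$ gives

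$$a_RH(\zeta_{m-1},m)+a_LH(\zeta_{m+1},m)-2DH(\zeta_m,m)-\gamma\ell_RH(\zeta_{m-1},m)\tau_m\tau_{m+1}.$$

Summation over $m$ proves (A.1).

### A.2 Drift inequalities

Write $\zeta=\{X=X_1>X_2>\cdots\}$ and $g_i=X_i-X_{i+1}$, the last gap being infinite. For large $R$ and $1\le s\le R$ define

$$\omega_i=e^{-(X-X_i)/R},\qquad Z=\sum_{i\ge2}\omega_i,\qquad Y_s=\sum_{i\ge1}\omega_ie^{-g_i/s},$$

$$b=1_{\{g_1=1\}},\qquad Q=\sum_{i\ge1}\omega_i1_{\{g_i=1\}}.$$

Missing particles have $\omega_i=0$. Using $1-e^{-g/s}\le(R/s)(1-e^{-g/R})$ and telescoping, we find

$$Z-R/s\le Y_s\le Z\le R. \tag{A.2}$$

Put $\kappa=4D(\cosh R^{-1}-1)$ and $\gamma_0=\gamma-(c_L-a_L)^+$. Note that $\gamma_0>0$ for all allowed rates. Up to terms $O(e^{-X/R})$ caused by site 1,

$$\mathcal GZ\le\kappa Z-\tfrac\gamma2(Q-b)-b\big[\gamma-(\gamma-\gamma_0)\omega_3-C/R\big]\le\kappa Z-\tfrac{\gamma_0}2Q, \tag{A.3}$$

$$\mathcal G\omega_2=\kappa\omega_2-\gamma b(1-\omega_3)+O(Q/R), \tag{A.4}$$

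$$\mathcal GY_s\ge\tfrac12a_Rs^{-2}Y_s-CQ. \tag{A.5}$$

To verify these, first let all particles move independently, and then correct for each adjacent pair.

For (A.3), independent motion gives $\kappa Z$. A pair with $g_i=1$ and $i\ge2$ adds $-\gamma\omega_i+O(\omega_i/R)$. If $b=1$, put $u=(e^{1/R}-1)Z$, so that $0\le u\le\omega_3+C/R$. The blocked jumps and the two reactions of the first pair add

$$-a_Lu+c_L(u-1)-c_R+O(1/R),$$

which gives the bracket.

For (A.4), a reaction of the first pair changes $\omega_2$ by $\omega_3-1+O(1/R)$. All other corrections are $O(Q/R)$.

For (A.5), each summand of $Y_s$ has the form $\exp(\sum k_lX_l)$, where $\sum k_l=0$ and one $k_l$ equals $1/s$. Independent motion multiplies it by

$$\sum_l\big[a_R(e^{k_l}-1-k_l)+a_L(e^{-k_l}-1+k_l)\big]\ge\frac{a_R}{2s^2}.$$

A pair with $g_i=1$ affects the summands $i-1,i,i+1$, each of size $O(\omega_i)$. For $i=1$ it also changes the other summands by a total $O(Z/R)=O(1)$. This proves (A.5).

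Finally, let $f=f(X,m)$ be $\xi$-smooth. A jump of $X$ changes $Z$ and $\omega_2$ by $O(Z/R+b)$. For $H=Z$ or $\omega_2$, the product rule therefore gives

$$(\mathcal G+\mathcal D_m)(fH)=f\,\mathcal GH+O\Big(\frac Z{\xi R}+\frac R\xi\,b\Big). \tag{A.6}$$

For $H=Y_s$ there is an additional error $O(Y_s/(\xi s))$. The errors vanish beyond distance one from the support of $f$.

### A.3 Proof of Lemma 2

Take $R=\xi^{1-\alpha}$, with $0<\alpha<1$ fixed. The terms $e^{-X/R}$ are then negligible in $U_1$. Put

$$H=M_1Z-Y_{R/M_2}-Y_s,\qquad\Xi=Q+R^{-2}Z+s^{-2}Y_s .$$

Choose $M_1$ so large that the $Q$ term of (A.3) dominates those of (A.5). Then choose $M_2$ so large that, by (A.2), the gain from $Y_{R/M_2}$ dominates $M_1\kappa Z$. This gives

$$\mathcal GH\le-\Xi/C+CR^{-2}.$$

Apply (A.1) and (A.6) to $fH$, where $f$ is a cutoff between $U_t$ and $U_{t'}$. Since $|H|\le CR$, the right side of (A.1) is at most $CR\xi^{-3}\mathcal N$. We obtain

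$$[\![1_{U_t}\Xi]\!]\le CR^{-2}\mathcal N+C\xi^{-\alpha}[\![1_{U_{t'}}\Xi]\!].$$

Trivially $[\![1_{U_1}\Xi]\!]\le CR\mathcal N$. After $\lceil3/\alpha\rceil$ iterations we get, for every fixed $t<1$,

$$[\![1_{U_t}(Q+R^{-2}Z+s^{-2}Y_s)]\!]\le CR^{-2}\mathcal N. \tag{A.7}$$

Now $b\le Q$, and $B_L(j,m)$ is the measure of the event that $\zeta_m$ has $X=j+1$ and $b=1$. Taking $\alpha=\epsilon/2$ proves Lemma 2. ∎

### A.4 Proof of Lemma 3

Put $\eta=\xi^{-\delta/10}$, $R=\eta\xi$, $s=\lceil\eta^4\xi\rceil$ and $\Sigma=\sum f\Gamma_L$. We first show that

$$[\![fZ]\!]=\frac{R^2\Sigma}{2D}+O(\eta^3\mathcal N),\qquad[\![f\omega_2]\!]=\frac{R^2\Sigma}{2D}+O(\eta^3\mathcal N). \tag{A.8}$$

Round every particle position up to a multiple of $s$, and merge coinciding particles. Merging requires a gap smaller than $s$. So $fZ$ and $f\omega_2$ change by $O(sZ/R+Y_s)$, which costs $O(\eta^3\mathcal N)$ by (A.7).

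Let $i<k$ be multiples of $s$. Distances $k-i>\xi/4$ have negligible weight. Consider the mixed difference of $\Omega_2(x_1,x_2,x_3,m)$ over $x_1\in\{i-s,i\}$ and $x_3\in\{k-s,k\}$.

- For $x_2=i$ it is the probability that the last rounded particle is at $k$ and some rounded particle is at $i$.
- For $x_2=k-s$ it is the probability that the last two rounded particles are at $k$ and $i$.

Antisymmetry gives $\partial_1\partial_2\bar\Omega=0$ on the diagonal. Differentiating $\Pi$ at $x_1=x_2=x_3=k$, we then find

$$\partial_1\partial_3\Pi=\partial_1\partial_2\partial_3\Pi=0,\qquad-2D\,\partial_1^2\partial_3\Pi=\Gamma_L(k,m).$$

Both probabilities therefore equal

$$s^2(k-i)\frac{\Gamma_L(k,m)}{2D}+O\Big(\sigma\big[\xi^{-\delta}+s^3\xi^{-3}+s^2(k-i)^2\xi^{-4}\big]\Big).$$

Multiply by $f(k,m)e^{-(k-i)/R}$ and sum. There are $O(|U_1|/s)$ pairs $(k,m)$. The total error, including that of the Riemann sums, is at most

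$$C\mathcal N\Big[\frac{R\,\xi^{1-\delta}}{s^2}+\frac{Rs}{\xi^2}+\frac{R^3}{\xi^3}\Big]=O(\eta^3\mathcal N).$$

This proves (A.8).

Applied to a slightly wider cutoff, (A.8) gives $[\![1_{U_{1/2}}Z]\!]\le C\eta^2\mathcal N$. Moreover, (A.7) with $\alpha=\delta/40$ gives $[\![1_{U_{1/2}}b]\!]\le C\eta^{-1/2}\xi^{-2}\mathcal N$.

Now apply (A.1) to $f\omega_2$ and to $fZ$. By these two bounds and (A.7), all error terms in (A.1), (A.3), (A.4) and (A.6) are $O(\mathcal E)$, where $\mathcal E=\eta^{1/2}\xi^{-2}\mathcal N$. Using (A.8) and $\kappa=2DR^{-2}+O(R^{-4})$, we obtain

$$\gamma[\![fb]\!]-\gamma[\![fb\,\omega_3]\!]=\Sigma+O(\mathcal E),$$

$$\gamma[\![fb]\!]-(\gamma-\gamma_0)[\![fb\,\omega_3]\!]\le\Sigma+O(\mathcal E).$$

Subtraction shows that the non-negative three-particle term $[\![fb\,\omega_3]\!]$ is $O(\mathcal E)$. Hence $\gamma[\![fb]\!]=\Sigma+O(\mathcal E)$. The shift from $X=j+1$ to $j$ changes $f$ by $O(1/\xi)$ and is absorbed in the error. This proves (2.7).

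The sign of $v$ was not used, so the argument can be reflected. For $B_R$ the configuration may be infinite, but the sums converge geometrically and there is no source term. ∎

## Appendix B. Proof of Lemma 4

We first need to know that the last particle of a finite configuration cannot be bound to the source. Define $\phi$ by $\phi(1)=0$ and $a_R\phi(x+1)-a_L\phi(x)=1$. Put

$$\beta=\frac{(c_L-a_L)^+}{\max(c_L,a_L)}<1,\qquad\Theta(\zeta)=\sum_{x=1}^X\phi(x)(1-\beta\tau_x)\ge0 .$$

The drift of $\sum_{x\le X}\phi(x)$ is $1+(a_L-c_L)\phi(X)b$. Diffusion gives $\sum\phi\tau$ the drift

$$\tau_1-v\sum_x\big(\phi(x+1)-\phi(x)\big)\tau_x\tau_{x+1}\le1 .$$

Removal of the last particle adds $-c_L\phi(X)b$ to this. The input leaves $\Theta$ unchanged, and the other reactions cannot decrease it. For non-empty $\zeta$ we conclude that

$$\mathcal G\Theta\ge1-\beta>0, \tag{B.1}$$

even if those other reactions are omitted.

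**i) Symmetric case**

Since $\Omega$ decreases in $m$, we may assume $m\le n/100$. Let $w$ be a smooth probability weight on $[m/2,m]$, and put $u(j)=\sum_{m'}w(m')\Omega(j,m')$. Equation (2.1) and Lemma 1 give $u(0)\le Cm^{-2}$, which is the first claim. For $1\le j\le m/4$ they also give

$$|\Delta u(j)|\le Cm^{-2}+\frac Cm\sum_{m/2\le m'\le m}B_L(j,m'). \tag{B.2}$$

It remains to bound $\psi(1)$, where

$$\psi(K)=\sup\{m\,q(j,m):\ K\le j\le m/100,\ m\le n/100\}<\infty .$$

Since $q$ decreases in $m$, we have $q(j,m)\le u(j)-u(j-1)$. Since $0\le u\le1$, some increment of $u$ in $[m/100,m/50]$ is $O(1/m)$. Sum (B.2) from there down to $j$.

For each dyadic block $[J,2J]$ use Lemma 2, with $\epsilon=1/2$ and $U_1=[J/2,3J]\times[m/4,2m]$. A weight is $CJ(1+\psi(J/2))$. This follows from the definition of $\psi$ if $J\le m/1200$, and from $\sum_iq(i,m')\le1$ otherwise. For large $K$ we obtain

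$$\psi(K)\le C+CK^{-1/2}\psi(K/2).$$

Five iterations give

$$\psi(K)\le C+CK^{-5/2}\psi(1). \tag{B.3}$$

For $m\ge200K$, apply (A.1) to $w\,\Theta\,1_{\{X\le K\}}$. By (B.1), the drift of $\Theta1_{\{X\le K\}}$ is at least $(1-\beta)1_{\{1\le X\le K\}}-CK^21_{\{X=K\}}$. Hence

$$\sum_{j\le K}q(j,m)\le CK^2\big(q(K,m/2)+m^{-2}\big).$$

For $m<200K$ use $q\le1$. In both cases we find $\psi(1)\le CK^2(1+\psi(K))$.

Combining this with (B.3) gives $\psi(1)\le CK^2+CK^{-1/2}\psi(1)$. A large fixed $K$ yields $\psi(1)\le C$, and summing $q$ proves (i).

**ii) Bias to the right**

Now $\phi\le1/v$, so $v\Theta\le X$. The increments of $\phi$ are summable, so the transitions retained in (B.1) have bounded jumps and bounded total variance rate. For large $R$ it follows that

$$\mathcal Ge^{-v\Theta/R}\le-\frac{v(1-\beta)}{2R}\,e^{-X/R}.$$

For a suitable constant $M_1$ this absorbs the source term of (A.3). Thus $h=1+Z/R+M_1e^{-v\Theta/R}$ satisfies

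$$1\le h\le2+M_1,\qquad\mathcal Gh\le CR^{-2}-\frac{\gamma_0}{2R}\,b .$$

Also $\mathcal Ge^{-kX}\le(-kv+Ck^2+Ckb)e^{-kX}$, and a jump of $X$ changes $h$ by $O(1/R)$. Take $R=1/(M_2k)$, with $M_2$ large. For all small $k$, the function $\Psi=he^{-kX}$ then obeys

$$\mathcal G\Psi\le(-kv+Ck^2)\Psi .$$

Setting $\Psi(\emptyset)=2\Psi(\{1\})$ extends this to the empty configuration, which is never re-entered.

The reflected argument, without $\Theta$, applies to the first particle $X'$ of a configuration on $\mathbb Z$ that is bounded on the left. Uniformly in the initial configurations,

$$\mathbb E\,e^{-kX_t}\le Ce^{-k(X_0+vt)+Ck^2t},\qquad\mathbb E\,e^{kX'_t}\le Ce^{k(X'_0+vt)+Ck^2t}. \tag{B.4}$$

Consider now the stationary process. Maximal empty intervals never merge or split. They are born with length one, at a bounded rate per site. During the life of such an interval, the systems on its two sides evolve independently, and its ends move as $X_t$ and $X'_t$.

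By (B.4), the probability that an interval older than $t$ covers $(j,m]$ tends to zero as $t\to\infty$. We therefore sum over places and times of birth. Use (B.4) with $k$ on the right and $k'=k+C_1k^2$ on the left, where $C_1$ is large and $k$ is small. This gives

$$\Omega(j,m)\le Ce^{k'j-km}\sum_{x\ge0}\int_0^\infty e^{-k^2(x+t)}dt\le Ck^{-4}e^{C_1k^2j-k(m-j)}.$$

Taking $k$ to be a small multiple of $(j+1)^{-1/2}$ proves (ii). ∎

## Appendix C. Proof of Lemma 5

Put $W=\Omega_2-\mathrm{Pf}\,\Omega$. It vanishes when two neighboring arguments coincide. In the fermionic case this observation leads to exact factorization [4, 7]. Here we apply Dynkin's formula to four independent walkers generated by $\mathcal A^*$, and estimate the contact terms.

**i) Symmetric case**

Let $J$ be large. Put $K=J^{23/20}$, $J_1=K^{1/4}$ and $J_2=K^{1/2}$, rounded to integers. Let $E^*=E(K,m/2)$ if $m\ge1000K$, and $E^*=1$ otherwise. Lemma 4 gives $\langle E^*\rangle\le CK/m$. We first prove that

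$$\langle E(J_1,J_2)E^*\rangle+\sum_{i=J_1}^Ki\,\langle\tau_i\tau_{i+1}E^*\rangle\le CK^{-1/4}\,\frac Km . \tag{C.1}$$

For $E^*=1$ this follows from Lemma 4 and (2.6). Otherwise let $\bar E\ge E^*$ be a smooth average of $E(k,m')$ over $[10K,20K]\times[m/4,m/2]$.

If $H$ depends only on the sites up to $9K$, no transition changes both $H$ and $\bar E$. Equations (2.1), (2.6) and (2.9) then give

$$|\langle\bar E\,\mathcal GH\rangle|\le CK^{-2}\big\langle|H|\,E(21K,m/5)\big\rangle+CK^{-2+\epsilon}m^{-1}\sup|H|. \tag{C.2}$$

So $\mu(H)=\frac m{CK}\langle H\bar E\rangle$ is $CK^{-2}$-stationary on $[1,9K]$. Lemma 4 with $n=J_2$ bounds the first term of (C.1).

Lemma 1 shows that $\mu$ has mean density $O(K^{-1/4})$ on intervals of length $J_1/2$ in $[J_1/2,2K]$. The same holds for the measure $\frac mK\langle\,\cdot\,E(21K,m/5)\rangle$, by the same argument with $(21K,2m/5)$ in place of $(K,m)$.

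Now take $H=\sum\varphi(i)\tau_i$, where $\varphi(i)=i$ on $[J_1,K+1]$ and $\varphi\ge0$ is smoothly cut off at $J_1/2$ and $2K$. Its second difference is $O(1/J_1)$ on the first cutoff interval, $O(1/K)$ on the second, and zero in between. The particle balance and (C.2) give

$$\sum_{i=J_1}^Ki\,\mu(\tau_i\tau_{i+1})\le C\sum_i|\Delta\varphi(i)|\,\mu(\tau_i)+C|\mu(\mathcal GH)|\le CK^{-1/4}+CK^{-1+\epsilon}.$$

This proves (C.1).

Stop the four walkers as soon as two of them meet, the first reaches $J_1$, one is displaced by $K/2$, or the time reaches $J^{11/5}$. Until then $|W|\le CK/m$, and the one- and two-hole equations give

$$|\mathcal A^*W|\le C\sum_{l=1}^3\Big(\langle\tau_{x_l}\tau_{x_l+1}E^*\rangle+P(x_l)\langle E^*\rangle\Big)+CP(x_4).$$

A walker spends a mean time at most $Ci$ at site $i$ before reaching the origin. By (C.1) and (2.6), the time integral in Dynkin's formula is $O(K^{3/4}/m)$. The stopping events contribute as follows.

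- At a meeting, $W=0$.
- A displacement by $K/2$ has probability smaller than any power of $1/J$.
- Reaching the final time requires that $x_1$ and $x_3-x_2$ stay positive. These events are independent, so their joint probability is $O(J^2/J^{11/5})=O(J^{-1/5})$.
- If $x_1=J_1$ and $x_2\ge J_2$, then $|W|\le CK^{3/4}/m$ by (C.1) and Lemma 4.
- The time at which $x_1$ reaches $J_1$ exceeds $J^{9/5}$ except with negligible probability, and it is independent of the second walker. Stopping with $x_1=J_1<x_2<J_2$ thus has probability $O(J_2J^{-9/10})=O(J^{-1/5})$.

Altogether $|W|\le CJ^{-1/5}K/m=CJ^{19/20}/m$.

**ii) Bias to the right**

Run the walkers until two meet, one falls below $y^{4/5}/2$, or the time reaches $(y-y^{4/5})/v$. The second event has negligible probability.

A walker spends a mean time at most $1/v$ at each site. Since $|\mathcal A^*W|\le C\sum_lP(x_l)$, equation (2.6) bounds the time integral by $Cy^{-2/5}$.

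At the final time all walkers are within $2y^{3/5}$ of $y^{4/5}$, except with negligible probability. Two of them are closer than $y^{9/20}$ with probability $O(y^{-1/20})$. Otherwise every hole probability in $W$ is negligible, by Lemma 4(ii). Hence $W=O(y^{-1/20})$.

The same argument with two walkers applies to $\Omega-\bar\Omega$, since $\mathcal A^*\bar\Omega=O(m^{-2})$. ∎
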